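\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\osc}{osc}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[A short proof for degenerate Monge-Amp\`ere equations]
{Bounded solutions of degenerate complex Monge-Amp\`ere equations on compact Hermitian manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Wang and Zhou that the equation $(\beta+dd^c\varphi)^n=e^{\lambda\varphi}f\omega^n$ on a compact Hermitian manifold has a unique bounded solution, suitably normalized, and that this solution obeys a uniform estimate. The solution is found by a single maximization over a compact set of bounded functions. Only classical properties of plurisubharmonic functions and of Bedford-Taylor products are used.
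\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complex Monge-Amp\`ere (CMA) equation on a compact K\"ahler manifold was solved for smooth positive data by Yau \cite{Yau78}. Using the weak Monge-Amp\`ere operator of Bedford-Taylor \cite{BT82}, Ko{\l}odziej \cite{Kol98} extended the solution to densities in $L^p$, $p>1$. The Hermitian counterparts of these two theorems are due to Tosatti-Weinkove \cite{TW10} and Ko{\l}odziej-Nguyen \cite{KN15}. Building on them, Li-Wang-Zhou \cite{LWZ23} treated closed reference forms whose only positivity consists in a bounded potential and a positive volume.

In this paper we prove their result directly, without using any of these existence theorems.

Throughout, $(X,\omega)$ is a compact connected Hermitian manifold of dimension $n$, and $\beta$ is a smooth closed real $(1,1)$-form. We write $\PSH(X,\beta)$ for the set of quasi-plurisubharmonic functions $u\not\equiv-\infty$ with $\beta_u:=\beta+dd^cu\geq0$. As in \cite{LWZ23}, the standing assumptions are
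\[
\B:=\PSH(X,\beta)\cap L^\infty(X)\neq\emptyset,\qquad V:=\int_X\beta^n>0.
\]
We fix $\rho\in\B$ and a density $0\leq f\in L^p(X,\omega^n)$, $p>1$, with $\|f\|_1=\int_Xf\omega^n>0$. The equations under consideration are
\begin{equation}\label{eq:CMA}
(\beta+dd^c\varphi)^n=e^{\lambda\varphi}f\omega^n,\qquad \varphi\in\B,\quad\lambda\geq0.
\end{equation}

We begin with $\lambda=0$, which is \cite[Theorem 1.1]{LWZ23}.

\begin{thm}\label{thm:1}
Assume that $\int_Xf\omega^n=V$. Then there is exactly one $\varphi\in\B$ with
\[
(\beta+dd^c\varphi)^n=f\omega^n,\qquad\sup_X\varphi=0.
\]
Moreover, for a constant $C=C(X,\omega,\beta,p)$,
\begin{equation}\label{eq:bound}
\|\varphi\|_{L^\infty(X)}\leq5\osc_X\rho+C\big(\|f\|_p/\|f\|_1\big)^{\frac1{2n}}.
\end{equation}
\end{thm}

\begin{rem}
For semi-positive $\beta$, the theorem goes back to \cite{EGZ09,DP10} in the K\"ahler case and to \cite{Ngu16} in the Hermitian case. The proof in \cite{LWZ23} approximates $\beta_\rho$ by Hermitian metrics, applies \cite{KN15}, and controls the torsion terms well enough to reach a limit of finite energy. Capacity estimates then show that the limit is bounded. Uniqueness is obtained by the method of Dinew \cite{Din09}, which rests on his inequality for mixed Monge-Amp\`ere measures.

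Guedj-Lu \cite{GL21,GL23} found an a priori estimate that replaces capacities by envelopes. It uses a concave weight adapted to the solution and a differential inequality for that weight. Pang-Sun-Wang \cite{PSW24} carried the estimate over to the present setting, and Sun-Wang \cite{SW25} obtained existence along the lines of \cite{GL23}; see also \cite{DZZ26} for Orlicz densities. This approach still starts from the solvability of less degenerate equations. In return it covers non-closed forms, which our argument does not.
\end{rem}

Here is the proof in outline. Let $\mu=f\omega^n/\|f\|_1$ and let $E$ be the Monge-Amp\`ere energy. We maximize $E(u)-\int_Xu\,d\mu$ over the compact set
\[
\{u\in\B:\rho-T\leq u\leq\rho\}.
\]
Pushing a maximizer $\varphi$ upwards shows that $\beta_\varphi^n\leq f\omega^n$ on $\{\varphi<\rho\}$. This inequality alone bounds the oscillation of $\varphi-\rho$ independently of $T$. For large $T$ we can therefore translate $\varphi$ to a maximizer lying strictly below $\rho$. The inequality then holds on all of $X$, and it is an equality because the total masses agree. Uniqueness follows from existence and the Cauchy-Schwarz inequality.

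The equation is never approximated, so no torsion term appears. No unbounded potentials, capacities or mixed Monge-Amp\`ere inequalities are needed either.

\begin{rem}
Several ideas are borrowed. Maximizing the energy and varying by means of envelopes is the method of Berman-Boucksom-Guedj-Zeriahi \cite{BBGZ13}, who work in a finite energy class on a K\"ahler manifold. Our computation of the variation is one half of the differentiability theorem of \cite{BB10}, in the style of \cite{LN15}. The envelopes $P(b\varphi-(b-1)\rho)$ and the bound on their Monge-Amp\`ere measures come from the proof of the domination principle in \cite[Proposition 2.8]{GL22}. The uniqueness proof is a form of B{\l}ocki's induction \cite{Blo03}, concluded by testing against arbitrary Monge-Amp\`ere measures as in the energy estimates of \cite{BBGZ13}. The two steps that appear to be new are the use of a two-sided constraint which is then removed by a translation, and the telescoping proof of the $L^\infty$-estimate.
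\end{rem}

The same maximization handles $\lambda>0$, which is \cite[Theorem 1.2]{LWZ23}. It replaces the fixed point argument used there.

\begin{thm}\label{thm:2}
For each $\lambda>0$, equation \eqref{eq:CMA} has exactly one solution $\varphi\in\B$. If $c_\lambda:=\lambda^{-1}\log(V/\|f\|_1)$, then $\|\varphi-c_\lambda\|_{L^\infty(X)}$ is at most the right-hand side of \eqref{eq:bound}.
\end{thm}

\begin{rem}
We have spelled out two points left implicit in the statements of \cite{LWZ23}. For $\lambda=0$ the solution has to be normalized. For $\lambda>0$, integrating \eqref{eq:CMA} gives $\inf_X\varphi\leq c_\lambda\leq\sup_X\varphi$, so any bound for $\varphi$ must involve $c_\lambda$. The constant $M$ in the estimates of \cite{LWZ23} is at least $\|\rho\|_{L^\infty(X)}$, so \eqref{eq:bound} has the dependence required there. We do not revisit the asymptotics and the applications which \cite{LWZ23} derives from the two theorems.
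\end{rem}

\section{Preliminaries}

\subsection{Quasi-plurisubharmonic functions}\label{sec:qpsh}

``Almost everywhere'' always refers to $\omega^n$. We use the following classical facts; see \cite{GZ17}, and \cite[\S1.1]{GL23} for the Hermitian setting.

\begin{itemize}
\item[(P1)] At every point, a $\beta$-psh function is the limit of its means over small coordinate balls centered at that point.
\item[(P2)] The set $\{u\in\PSH(X,\beta):\sup_Xu=0\}$ is compact in $L^r(X,\omega^n)$ for $1\leq r<\infty$.
\item[(P3)] If $u_j,u\in\PSH(X,\beta)$ and $u_j\to u$ in $L^1$, then $\limsup_ju_j\leq u$ at every point.
\end{itemize}

Let $\mu:=f\omega^n/\|f\|_1$, a probability measure. By H\"older's inequality and (P2) with $r=2np/(p-1)$, there is $C_0=C_0(X,\omega,\beta,p)>0$ such that
\begin{equation}\label{eq:moment0}
\Big\|\sup_Xu-u\Big\|_{L^{2n}(\mu)}\leq A_0:=C_0\big(\|f\|_p/\|f\|_1\big)^{\frac1{2n}},\qquad u\in\B.
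\end{equation}
For $u\in\B$ put
\[
\widehat u:=\rho-u-\inf_X(\rho-u).
\]
Then $0\leq\widehat u\leq\sup_Xu-u+\osc_X\rho$. Hence the functions $\widehat u$ form a bounded subset of $L^1(X,\omega^n)$, and
\begin{equation}\label{eq:moment}
\|\widehat u\|_{L^{2n}(\mu)}\leq A:=A_0+\osc_X\rho.
\end{equation}

\subsection{Bedford-Taylor products}

For bounded psh functions on a domain $\Omega\subset\mathbb C^n$, the product $dd^cu^1\wedge\dots\wedge dd^cu^k$ is a closed positive current, symmetric and multilinear in the $u^i$. We need three of its properties. In each of them, all functions are bounded and psh.

\begin{itemize}
\item[(BT1)] If $u^i_j$ decreases to $u^i$ for $0\leq i\leq n$, then the measures $u^0_j\,dd^cu_j^1\wedge\dots\wedge dd^cu_j^n$ converge weakly to $u^0\,dd^cu^1\wedge\dots\wedge dd^cu^n$ (\cite{BT82}, \cite[Chapter III, Theorem 3.7]{Dem}).
\item[(BT2)] If $u\leq v$, then $(dd^cu)^n\leq(dd^cv)^n$ on the set $\{u=v\}$ (\cite[Corollary 3.28]{GZ17}).
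\item[(BT3)] Given $u$ and a ball $B\Subset\Omega$, there is $\tilde u\geq u$ with $\tilde u=u$ outside $B$ and $(dd^c\tilde u)^n=0$ in $B$ (\cite[Proposition 9.1]{BT82}).
\end{itemize}

Since $\beta$ has smooth local potentials, these facts apply to $\B$. For $u\in\B$ the current $\beta_u^n-\beta^n$ is exact, so
\[
\MA(u):=V^{-1}\beta_u^n
\]
is a probability measure.

Integration by parts requires no K\"ahler metric. If $S=\beta_{u_1}\wedge\dots\wedge\beta_{u_{n-1}}$ with $u_i\in\B$, then
\[
Q_S(g,h):=-\int_Xg\,dd^ch\wedge S
\]
is a \emph{symmetric, positive semi-definite} bilinear form on the linear span of $\B$. Indeed, for smooth $g,h$ this expression equals $\int_Xdg\wedge d^ch\wedge S$, because $S$ is closed. The general case follows from (BT1), since each element of $\B$ is a decreasing limit of smooth $C\omega$-psh functions for some $C>0$. Such functions are obtained by gluing local convolutions \cite{BK07}.

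\subsection{The Monge-Amp\`ere energy}

For $u\in\B$ let
\[
E(u):=\frac1{(n+1)V}\sum_{j=0}^n\int_X(u-\rho)\,\beta_u^j\wedge\beta_\rho^{n-j}.
\]
The next two lemmas are standard (cf.\ \cite{BBGZ13,GLZ19,PSW24}). We prove them to make clear that they use nothing beyond the facts listed above.

\begin{lem}\label{lem:energy}
For $u,v\in\B$,
\[
\int_X(u-v)\MA(u)\leq E(u)-E(v)\leq\int_X(u-v)\MA(v).
\]
In particular, $E(u+c)=E(u)+c$ for $c\in\mathbb R$.
\end{lem}

\begin{proof}
Let $w=u-v$ and $u_t=v+tw$ for $0\leq t\leq1$. The function $e(t)=E(u_t)$ is a polynomial. Put $a_j=\int_Xw\,\beta_{u_t}^j\wedge\beta_\rho^{n-j}$. Differentiating and using the symmetry of the forms $Q_S$, we get
\[
(n+1)Ve'(t)=\sum_{j=0}^na_j+\sum_{j=1}^nj(a_j-a_{j-1})=(n+1)a_n.
\]
Thus $e'(t)=\int_Xw\MA(u_t)$, and $e''(t)=-nV^{-1}Q_S(w,w)\leq0$ with $S=\beta_{u_t}^{n-1}$. Therefore $e'(1)\leq e(1)-e(0)\leq e'(0)$.
\end{proof}

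\subsection{Envelopes}

Let $h$ be a bounded Borel function. The family
\[
\{u\in\B:u\leq h\text{ almost everywhere}\}
\]
contains a translate of $\rho$, is stable under maxima, and is bounded above by (P1). By Choquet's lemma, its regularized supremum is almost everywhere the limit of an increasing sequence of its members. So the family has a largest element, which we denote by $P(h)$.

\begin{lem}\label{lem:env}
Let $h=\chi_1v_1+\chi_2v_2$, where $\chi_1,\chi_2$ are real continuous functions and $v_1,v_2\in\B$. Then $P(h)\leq h$ everywhere, and $\MA(P(h))$ is carried by $\{P(h)=h\}$.
\end{lem}

\begin{proof}
The first claim follows from (P1) by taking means over small balls.

Consider a bounded lower semi-continuous function $g$ and let $u=P(g)$. We check that $\MA(u)=0$ on the open set $\{u<g\}$. Any point of this set is the center of a small ball $B$ such that, near $\overline B$, we have $\beta=dd^c\eta$ and $\eta+u<c<\eta+g$ for a smooth function $\eta$ and a constant $c$. By (BT3) there is $\tilde u\in\B$ with $\tilde u\geq u$, $\tilde u=u$ outside $B$, and $\MA(\tilde u)=0$ in $B$. The maximum principle gives $\eta+\tilde u\leq c$ in $B$. Hence $\tilde u\leq g$ almost everywhere, and so $\tilde u=u$.

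Splitting each $\chi_i$ into positive and negative parts, write $h=h'-h''$ with $h',h''$ bounded and upper semi-continuous. Choose continuous functions $h_j'\searrow h'$. The functions $g_j=h_j'-h''$ are lower semi-continuous and decrease to $h$. The envelopes $u_j=P(g_j)$ decrease to $P(h)$, since their limit is at least $P(h)$ and is at most $h$ almost everywhere. By the previous paragraph, $\MA(u_j)$ is carried by $\{u_j\geq g_j\}\subset\{u_j\geq h\}$. Now (BT1) gives
\[
\int_X(h-P(h))\MA(P(h))=\lim_{j\to\infty}\int_X(h-u_j)\MA(u_j)\leq0.
\]
As $h-P(h)\geq0$, the second claim follows.
\end{proof}

\section{Bounded solutions of the CMA equations: the case \texorpdfstring{$\lambda=0$}{lambda=0}}

\subsection{The \texorpdfstring{$L^\infty$}{L-infinity}-estimate}

\begin{prop}\label{prop:est}
Let $\varphi\in\B$ satisfy $\sup_X(\varphi-\rho)=0$. Suppose that $\MA(\varphi)\leq\kappa\mu$ on $\{\varphi<\rho\}$ for a constant $\kappa>0$. Then
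\[
\varphi\geq\rho-4\kappa^{\frac1{2n}}A.
\]
\end{prop}

\begin{proof}
Write $w=\rho-\varphi\geq0$, $\nu=\MA(\varphi)$ and $A'=\kappa^{\frac1{2n}}A$. For $b\geq1$ set
\[
u_b:=P(\rho-bw),\qquad s_b:=\frac1b\inf_X(\rho-u_b)\geq0.
\]
Note that $u_1=\varphi$ and $s_1=0$. By Lemma \ref{lem:env},
\begin{equation}\label{eq:w}
w\leq\frac{\rho-u_b}b=s_b+\frac{\widehat{u_b}}b\quad\text{on }X,
\end{equation}
with equality on a set $D_b$ which carries $\MA(u_b)$. We draw two consequences.

First, the function $\psi=b^{-1}u_b+(1-b^{-1})\rho\in\B$ satisfies $\psi\leq\varphi$, with equality on $D_b$. By multilinearity and (BT2), $b^{-n}\MA(u_b)\leq\MA(\psi)\leq\nu$ on $D_b$. Since $D_b\subset\{w\geq s_b\}$,
\begin{equation}\label{eq:lower}
\nu(\{w\geq s_b\})\geq b^{-n}.
\end{equation}
Second, for $t>0$ the set $\{w\geq s_b+t\}$ lies in $\{\varphi<\rho\}$, and by \eqref{eq:w} it also lies in $\{\widehat{u_b}\geq bt\}$. Chebyshev's inequality and \eqref{eq:moment} give
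\begin{equation}\label{eq:upper}
\nu(\{w\geq s_b+t\})\leq\Big(\frac{A'}{bt}\Big)^{2n}.
\end{equation}

If $t:=s_{4b}-s_b$ is positive, then \eqref{eq:lower} for $4b$ and \eqref{eq:upper} for $b$ yield $(4b)^{-n}\leq(A'/(bt))^{2n}$. So in all cases
\[
s_{4b}-s_b\leq\frac{2A'}{\sqrt b}.
\]
Summing over $b=1,4,4^2,\dots$, we find that $s_{4^k}\leq4A'$ for every $k$. Now let $b=4^k\to\infty$ in \eqref{eq:w}. The functions $\widehat{u_b}$ are bounded in $L^1(X,\omega^n)$, so $w\leq4A'$ almost everywhere. By (P1) this holds everywhere.
\end{proof}

\subsection{Existence of the solutions}

In this subsection we allow any $\lambda\geq0$, because the proof is the same. For a bounded Borel function $u$ put
\[
L(u):=\int_Xu\,d\mu\quad\text{if }\lambda=0,\qquad
L(u):=\frac1\lambda\log\int_Xe^{\lambda u}d\mu\quad\text{if }\lambda>0,
\]
and let $\mu_u:=e^{\lambda(u-L(u))}\mu$. This is a probability measure, equal to $\mu$ when $\lambda=0$. The functional $L$ is non-decreasing, it satisfies $L(u+c)=L(u)+c$, and
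\[
\frac d{dt}\Big|_{t=0}L(u+th)=\int_Xh\,d\mu_u
\]
for bounded Borel functions $h$. For $u\in\B$, Jensen's inequality and \eqref{eq:moment0} give $L(u)\geq\int_Xu\,d\mu\geq\sup_Xu-A_0$. Hence
\begin{equation}\label{eq:kappa}
\mu_u\leq\kappa\mu,\qquad\kappa:=e^{\lambda A_0}.
\end{equation}

\begin{prop}\label{prop:exist}
There is $\varphi\in\B$ such that $\MA(\varphi)=\mu_\varphi$ and $\rho-4\kappa^{\frac1{2n}}A\leq\varphi\leq\rho$.
\end{prop}

\begin{proof}
Set
\[
T:=4\kappa^{\frac1{2n}}A+1,\qquad K:=\{u\in\B:\rho-T\leq u\leq\rho\},\qquad F:=E-L.
\]
Adding a constant to $u$ changes none of $F(u)$, $\MA(u)$ and $\mu_u$.

\smallskip
\noindent\textbf{Claim 1.} \emph{$F$ attains its maximum on $K$.}

By (P2), a maximizing sequence has a subsequence $u_j$ converging in $L^1$ and almost everywhere to a $\beta$-psh function $\varphi$. By (P1), $\varphi\in K$. The $u_j$ are uniformly bounded, so $L(u_j)\to L(\varphi)$. Lemma \ref{lem:energy}, Fatou's lemma and (P3) give
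\[
\limsup_{j}\big(E(u_j)-E(\varphi)\big)\leq\limsup_j\int_X(u_j-\varphi)\MA(\varphi)\leq0.
\]
Thus $\varphi$ is a maximizer.

\smallskip
\noindent\textbf{Claim 2.} \emph{Every maximizer $\varphi$ satisfies $\MA(\varphi)\leq\mu_\varphi$ on $\{\varphi<\rho\}$.}

Let $\chi:X\to[0,1]$ be continuous. Put $h=\chi\cdot(\rho-\varphi)$ and $\varphi_t=P(\varphi+th)$ for $0<t\leq1$. By Lemma \ref{lem:env},
\[
\varphi\leq\varphi_t\leq\varphi+th\leq\rho,
\]
and $\MA(\varphi_t)$ is carried by $\{\varphi_t-\varphi=th\}$. In particular $\varphi_t\in K$, so $F(\varphi_t)\leq F(\varphi)$. Together with Lemma \ref{lem:energy}, this gives
\begin{align*}
t\int_Xh\MA(\varphi_t)&=\int_X(\varphi_t-\varphi)\MA(\varphi_t)\leq E(\varphi_t)-E(\varphi)\\
&\leq L(\varphi_t)-L(\varphi)\leq L(\varphi+th)-L(\varphi).
\end{align*}
Divide by $t$ and let $t\searrow0$. Since $\varphi_t\searrow\varphi$, (BT1) yields
\[
\int_X\chi\cdot(\rho-\varphi)\MA(\varphi)\leq\int_X\chi\cdot(\rho-\varphi)\,d\mu_\varphi.
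\]
As $\chi$ is arbitrary, $(\rho-\varphi)\MA(\varphi)\leq(\rho-\varphi)\mu_\varphi$ as measures. This proves Claim 2.

\smallskip
Now take a maximizer $\varphi$. Replacing it by $\varphi-\sup_X(\varphi-\rho)$, which is still in $K$, we may assume that $\sup_X(\varphi-\rho)=0$. By Claim 2, \eqref{eq:kappa} and Proposition \ref{prop:est}, we have $\varphi\geq\rho-T+1$. Hence $\varphi-1$ belongs to $K$ and is again a maximizer. Since $\{\varphi-1<\rho\}=X$, Claim 2 applied to $\varphi-1$ shows that $\MA(\varphi)\leq\mu_\varphi$ on all of $X$. Both sides are probability measures, so they are equal.
\end{proof}

\subsection{Uniqueness of the solutions}

\begin{prop}\label{prop:uniq}
If $u,v\in\B$ and $\int_X(u-v)\big(\MA(u)-\MA(v)\big)\geq0$, then $u-v$ is constant.
\end{prop}

\begin{proof}
Let $w=u-v$. Call a product $S=\beta_{u_1}\wedge\dots\wedge\beta_{u_{n-1}}$ \emph{null} if $Q_S(w,w)=0$. By the Cauchy-Schwarz inequality, this is equivalent to $Q_S(w,\cdot)=0$. Fix $\psi\in\B$. We show by induction on $k$ that
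\[
\beta_u^i\wedge\beta_v^j\wedge\beta_\psi^k\quad\text{is null whenever }i+j+k=n-1.
\]
The hypothesis reads $\sum_{i+j=n-1}Q_{\beta_u^i\wedge\beta_v^j}(w,w)\leq0$, and each term is non-negative. This settles $k=0$. Assume the statement for some $k\leq n-2$, and let $R=\beta_u^i\wedge\beta_v^j\wedge\beta_\psi^k$ with $i+j+k=n-2$. Then
\begin{align*}
Q_{\beta_\psi\wedge R}(w,w)-Q_{\beta_u\wedge R}(w,w)
&=-\int_Xw\,(\beta_u-\beta_v)\wedge(\beta_\psi-\beta_u)\wedge R\\
&=Q_{\beta_u\wedge R}(w,\psi-u)-Q_{\beta_v\wedge R}(w,\psi-u).
\end{align*}
Since $\beta_u\wedge R$ and $\beta_v\wedge R$ are null, so is $\beta_\psi\wedge R$. This completes the induction.

It follows that
\[
\int_Xw\,(\beta_\psi^n-\beta_u^n)=-\sum_{i+k=n-1}Q_{\beta_u^i\wedge\beta_\psi^k}(w,\psi-u)=0.
\]
Thus $c:=\int_Xw\MA(\psi)$ does not depend on $\psi\in\B$. By Proposition \ref{prop:exist} with $\lambda=0$, every probability measure with bounded density is of the form $\MA(\psi)$. So $\int_X(w-c)g\,\omega^n=0$ for all bounded measurable $g\geq0$. Hence $w=c$ almost everywhere, and everywhere by (P1).
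\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The equation reads $\MA(\varphi)=\mu$. Proposition \ref{prop:exist} with $\lambda=0$, so that $\kappa=1$, provides a solution with
\[
\osc_X\varphi\leq4A+\osc_X\rho=4A_0+5\osc_X\rho.
\]
After subtracting $\sup_X\varphi$ we obtain \eqref{eq:bound} with $C=4C_0$. By Proposition \ref{prop:uniq}, two solutions differ by a constant, and the normalization forces this constant to vanish.
\end{proof}

\section{Bounded solutions of the CMA equations: the case \texorpdfstring{$\lambda>0$}{lambda>0}}

Let $\lambda>0$. Existence is already contained in Proposition \ref{prop:exist}. Uniqueness and the estimate both come from the following comparison.

\begin{lem}\label{lem:comp}
If $u,v\in\B$ satisfy $\MA(u)\geq e^{\lambda u}\mu$ and $\MA(v)\leq e^{\lambda v}\mu$, then $u\leq v$.
\end{lem}

\begin{proof}
Let $m=\max(u,v)$. On $\{m>v\}$ we have $m=u>v$, so (BT2) gives
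\[
\MA(m)\geq\MA(u)\geq e^{\lambda u}\mu\geq e^{\lambda v}\mu\geq\MA(v)
\]
on that set. Hence $\int_X(m-v)(\MA(m)-\MA(v))\geq0$. By Proposition \ref{prop:uniq}, $m-v$ is a constant $c\geq0$. If $c>0$, then $u=v+c$ and
\[
1\geq\int_Xe^{\lambda u}d\mu=e^{\lambda c}\int_Xe^{\lambda v}d\mu\geq e^{\lambda c},
\]
which is impossible. So $m=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
In terms of $\psi=\varphi-c_\lambda$, equation \eqref{eq:CMA} reads $\MA(\psi)=e^{\lambda\psi}\mu$. If $u$ is the function given by Proposition \ref{prop:exist}, then $\psi=u-L(u)$ is a solution. By Lemma \ref{lem:comp} it is the only one.

Apply Theorem \ref{thm:1} to the density $Vf/\|f\|_1$. We get $\varphi_0\in\B$ with $\MA(\varphi_0)=\mu$ and $\sup_X\varphi_0=0$, and $\varphi_0$ satisfies \eqref{eq:bound}, whose right-hand side is unchanged by scaling $f$. Since $\varphi_0\leq0\leq\varphi_0-\inf_X\varphi_0$, two applications of Lemma \ref{lem:comp} give
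\[
\varphi_0\leq\psi\leq\varphi_0-\inf_X\varphi_0.
\]
Therefore $\|\psi\|_{L^\infty(X)}\leq\|\varphi_0\|_{L^\infty(X)}$.
\end{proof}

\end{document}
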